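\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\cost}{cost}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof that the Johnson--Lindenstrauss Transform\\
Preserves $k$-Means and $k$-Medians Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makarychev, Makarychev, and Razenshteyn (STOC 2019) proved that a random
projection to $O(\log(k/\eps)/\eps^2)$ dimensions preserves the $k$-means and
$k$-medians costs of all partitions of a dataset within a factor of $1+\eps$.
We give a short, self-contained proof of their theorem. It covers every exponent
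$p\ge 1$ and every Johnson--Lindenstrauss map with sub-Gaussian tails, and it
slightly improves the dependence of the dimension on $p$.

The proof rests on a weighted version of Kirszbraun's theorem, which follows by
setting the gradient of one function to zero. We apply it to the whole dataset,
with weights that are fixed before the projection is drawn. The only
probabilistic step is Markov's inequality.
\end{abstract}

\section{Introduction}

Let $X\subset\bbR^m$ be finite and let $p\ge1$. A \emph{$k$-clustering} of $X$ is
a partition $\calC=(C_1,\dots,C_k)$ of $X$ into $k$ possibly empty parts. For a
map $f\colon X\to\bbR^{d}$, put
$$
\cost_p f(\calC)=\sum_{i=1}^k\ \min_{u_i\in\bbR^{d}}\ \sum_{x\in C_i}\|f(x)-u_i\|^p,
$$
where the norm is Euclidean. We write $\cost_p\calC$ when $f$ is the identity.
The exponents $p=1$ and $p=2$ give $k$-medians and $k$-means. We are interested
in random maps $\pi$, chosen without looking at $X$, under which all these costs
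stay almost the same.

\paragraph{Dimension reduction.}
For $a,b\ge0$, the notation $a\approx_{1+\eps}b$ means that $a\le(1+\eps)b$ and
$b\le(1+\eps)a$. Logarithms are natural. We work with the same maps
as~\cite{MMR19}: those that satisfy the Johnson--Lindenstrauss lemma~\cite{JL84}
and have a sub-Gaussian upper tail. Suitably scaled Gaussian matrices and
projections onto random subspaces are the usual examples.

\begin{definition}\label{def:jl}
A family of random linear maps $\pi=\pi_{m,d}\colon\bbR^m\to\bbR^d$ is a
\emph{sub-Gaussian JL family} with constant $c_0>0$ if every unit vector $z$
satisfies
\begin{align}
\Pr\bigl(\|\pi z\|\approx_{1+\gamma}1\bigr)&\ge1-\beta
&&\text{whenever } \gamma,\beta\in(0,1/2)\text{ and }
  d\ge\frac{\log(1/\beta)}{c_0\gamma^2},\label{eq:jl}\\
\Pr\bigl(\|\pi z\|\ge1+t\bigr)&\le e^{-c_0t^2d}
&&\text{for all } t>0.\label{eq:sg}
\end{align}
\end{definition}

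\paragraph{Our result.}
We give a new proof of the main theorem of Makarychev, Makarychev, and
Razenshteyn \cite[Theorem~1.3]{MMR19}, in the following form.

\begin{theorem}\label{thm:main}
For every sub-Gaussian JL family there is a constant $K$, depending only on
$c_0$, with the following property. Let $m,k\ge1$, $p\ge1$,
$\eps,\delta\in(0,1/4)$, and
\begin{equation}\label{eq:dim}
d\ \ge\ K\,\frac{p^2}{\eps^2}\Bigl(\log\frac k\delta+p\log\frac p\eps\Bigr).
\end{equation}
Then for every finite $X\subset\bbR^m$,
$$
\Pr_{\pi\sim\pi_{m,d}}\bigl(\cost_p\pi(\calC)\approx_{1+\eps}\cost_p\calC
\text{ for all $k$-clusterings $\calC$ of $X$}\bigr)\ge1-\delta.
$$
\end{theorem}

Since $\log(p/\eps)\le p\log(1/\eps)$, the right-hand side of~\eqref{eq:dim} is at
most $Kp^4\eps^{-2}\log\frac{k}{\eps\delta}$, which is the bound of~\cite{MMR19}.
For fixed $k$, $\eps$ and $\delta$ it grows as $p^3\log p$ rather than $p^4$. The
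proof also applies to the more general ``standard'' maps of~\cite{MMR19}, which
need not be linear; see Theorem~\ref{thm:general}. It uses no result from earlier
work on clustering or on Lipschitz extension.

\paragraph{Related work.}
Random projections for $k$-means were first analyzed by Boutsidis, Zouzias, and
Drineas~\cite{BZD10}. Cohen, Elder, Musco, Musco, and Persu~\cite{CEMMP15}
reached the factor $1+\eps$ with $O(k/\eps^2)$ dimensions and the factor $9+\eps$
with $O(\log k/\eps^2)$ dimensions. Independently of~\cite{MMR19}, Becchetti et
al.~\cite{BBCGS19} obtained the factor $1+\eps$ for $k$-means with
$O(\eps^{-6}\log(1/\eps)(\log k+\log\log|X|))$ dimensions.

Two later arguments go through coresets. Charikar and Waingarten~\cite{CW22} use
sensitivity sampling to analyze Gaussian maps. Their bound for clustering has the
same form as~\eqref{eq:dim} after rescaling $\eps$, but it concerns the optimal
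cost and not all partitions. Cohen-Addad, Saulpic, and
Schwiegelshohn~\cite{CSS23} preserve all partitions with a deterministic,
data-dependent sketch of dimension $\eps^{-O(p)}\log k$. The tools
of~\cite{MMR19} have themselves been reused for Wasserstein
barycenters~\cite{ISZ21} and for min-sum clustering~\cite{DK26}.

The closest work to ours is~\cite{MMR19}. From it we take the distortion graph,
the plan of moving centers by a robust form of Kirszbraun's
theorem~\cite{Kir34}, and the use of optimal centers to handle exceptional
points. Our weights on data points are familiar from importance sampling for
coresets~\cite{LS10,FL11}, whose relevance to dimension reduction was shown
in~\cite{CW22}. Section~\ref{sec:extension} is modeled on the classical proof of
Kirszbraun's theorem (see \cite{Sch53} and \cite[2.10.40]{Fed69}), in which one
minimizes a function and then compares inner products. To our knowledge, the
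weighted extension theorem and its use with heavy centers are new.

\subsection{Proof Overview}

Suppose that a cluster has center $u$ in one of the two spaces. We want a point
$v$ in the other space that serves the cluster about equally well. If no distance
were distorted, Kirszbraun's theorem would provide a $v$ that is about as close
to every data point as $u$ is. In low dimension, however, some distances are
distorted.

The proof in~\cite{MMR19} works inside the cluster. Its extension theorem, proved
by a minimax argument, needs each point of the cluster to have few distorted
distances to the others. The cluster depends on $\pi$ and need not have this
property. That proof therefore constructs a measure by induction, uses it to
extract an everywhere sparse subgraph, relocates the discarded points, and
separately charges the points on which the extension fails. We avoid these steps
by choosing $v$ without reference to the cluster.

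\medskip
\noindent\textbf{Extension with weights.}
Give the points arbitrary weights, and give each pair the product of its two
weights. We show that if the distorted pairs have total weight $W$, then some $v$
works, up to a factor of $1+O(\gamma)$, for all points outside a set of weight
$\sqrt{2W/\gamma}$. No bound on individual degrees is needed.

\medskip
\noindent\textbf{Heavy centers.}
We add the $k$ centers of an optimal clustering to the dataset and give each of
them weight~$1$. The weight of a data point is its share of the optimal cost.
These weights do not depend on $\pi$ and sum to at most $k+1$, so $W$ is tiny by
Markov's inequality. The exceptional set then has weight less than $1$, and hence
\emph{it contains no optimal center}. Each exceptional point can reach $v$ by a
detour through its optimal center. The detours are cheap in total, because weight
measures exactly the cost of reaching that center.

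\section{Preliminaries}\label{sec:prelim}

We write $a_+=\max(a,0)$. Given weights $\mu\colon Z\to[0,\infty)$ on a finite
set $Z$, a subset $S\subset Z$, and a set of ordered pairs $E\subset Z\times Z$,
let
$$
\mu(S)=\sum_{x\in S}\mu(x)
\qquad\text{and}\qquad
\mu^{\otimes2}(E)=\sum_{(x,y)\in E}\mu(x)\mu(y).
$$
The proof uses only two properties of the random map.

\begin{definition}\label{def:reduction}
Fix $p\ge1$. A random map $\pi\colon\bbR^m\to\bbR^d$ is a
\emph{$(\gamma,\beta)$-reduction} if for all $x,y\in\bbR^m$,
\begin{align}
\Pr\bigl(\|\pi(x)-\pi(y)\|\approx_{1+\gamma}\|x-y\|\bigr)&\ge1-\beta,\label{eq:red1}\\
\Exp\bigl(\|\pi(x)-\pi(y)\|^p-2^p\|x-y\|^p\bigr)_+&\le\beta\|x-y\|^p.\label{eq:red2}
\end{align}
\end{definition}

For $\gamma\le1$, a map with parameters $(\gamma,\beta,\beta)$ in the sense of
\cite[Definition~2.1]{MMR19} is a $(\gamma,\beta)$-reduction. A one-line integral
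(Lemma~\ref{lem:subgaussian}) shows that sub-Gaussian JL families are
$(\gamma,\beta)$-reductions for suitable $d$.

Fix a dataset $X$, and let $A\subset\bbR^m$ be the set of centers of an optimal
$k$-clustering of $X$, so that $|A|\le k$. For $x\in X$, let $c^*(x)$ be a point
of $A$ nearest to $x$, and put
$$
r(x)=\|x-c^*(x)\|,\qquad \OPT=\sum_{x\in X}r(x)^p.
$$
Then $\OPT\le\cost_p\calC$ for every $k$-clustering $\calC$. Define weights on
$Z=X\cup A$ by
\begin{equation}\label{eq:weights}
\mu(z)=\begin{cases}1,&\text{if } z\in A,\\
r(z)^p/\OPT,&\text{if } z\in X\setminus A.\end{cases}
\end{equation}
(If $X\setminus A$ is nonempty, then $\OPT>0$.) Note that $\mu(Z)\le k+1$ and
that $r(x)^p\le\mu(x)\,\OPT$ for every $x\in X$.

Given a map $\pi\colon\bbR^m\to\bbR^d$ and $\gamma>0$, let
$\tilde r(x)=\|\pi(x)-\pi(c^*(x))\|$, and define the edge set of the
\emph{distortion graph} by
$$
E_\pi=\bigl\{(x,y)\in Z\times Z:\ \|\pi(x)-\pi(y)\|\not\approx_{1+\gamma}\|x-y\|\bigr\}.
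$$

\section{Dimension reduction preserves all clustering costs}\label{sec:costs}

We first state the extension theorem, whose proof is in
Section~\ref{sec:extension}. We then give a deterministic condition under which
all costs are preserved, and check that a random map is likely to satisfy it.

\subsection{Statement of the extension theorem}

\begin{theorem}[Weighted one-point extension]\label{thm:extension}
Let $Z$ be a finite set with arbitrary weights $\mu\colon Z\to[0,\infty)$, and
let $\gamma\in(0,1/2]$. Suppose that $f\colon Z\to\bbR^{d'}$,
$g\colon Z\to\bbR^{d''}$ and $E\subset Z\times Z$ satisfy
$$
\|g(x)-g(y)\|\le\|f(x)-f(y)\|\qquad\text{for all }(x,y)\notin E.
$$
Then for every $u\in\bbR^{d'}\setminus f(Z)$ there is a point $v\in\bbR^{d''}$
such that the set
$$
S=\bigl\{x\in Z:\ \|g(x)-v\|>(1+2\gamma)\|f(x)-u\|\bigr\}
$$
satisfies $\mu(S)^2\le 2\mu^{\otimes2}(E)/\gamma$.
\end{theorem}

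\subsection{Maps with a light distortion graph preserve costs}

\begin{theorem}\label{thm:deterministic}
In the notation of Section~\ref{sec:prelim}, suppose that $\gamma\in(0,1/7]$ and
that a map $\pi\colon\bbR^m\to\bbR^d$ satisfies
\begin{align}
\mu^{\otimes2}(E_\pi)&\le\frac{\gamma^{2p+1}}{2k^2},\label{eq:good1}\\
\sum_{x\in X}\bigl(\tilde r(x)^p-2^pr(x)^p\bigr)_+&\le\gamma^p\,\OPT.\label{eq:good2}
\end{align}
Then every $k$-clustering $\calC$ of $X$ satisfies
$$
(1-7\gamma)^p\cost_p\calC\ \le\ \cost_p\pi(\calC)\ \le\ e^{7\gamma p}\cost_p\calC.
$$
\end{theorem}

\begin{proof}
We treat both inequalities at once. Let $(f,g)$ be either $(\id,\pi)$ or
$(\pi,\id)$, and put $L=(1+\gamma)(1+2\gamma)\le e^{3\gamma}$. In both cases,
$\|g(x)-g(y)\|\le(1+\gamma)\|f(x)-f(y)\|$ for all $x,y\in Z$ with
$(x,y)\notin E_\pi$.

\medskip
\noindent\textbf{Moving the centers.}
Fix $\calC=(C_1,\dots,C_k)$ and any points $u_1,\dots,u_k\notin f(Z)$ in the
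target space of~$f$. Apply Theorem~\ref{thm:extension} to the maps $(1+\gamma)f$
and $g$ on all of $Z$, with the weights~\eqref{eq:weights}, the set $E_\pi$, and
the point $(1+\gamma)u_i$. By~\eqref{eq:good1}, we get a point $v_i$ and a set
$S_i\subset Z$ with $\mu(S_i)\le\gamma^p/k$ such that
\begin{equation}\label{eq:typical}
\|g(z)-v_i\|\le L\|f(z)-u_i\|\qquad\text{for all } z\in Z\setminus S_i.
\end{equation}
Every point of $A$ has weight $1>\mu(S_i)$, so \eqref{eq:typical} holds for all
$z\in A$. Therefore, for every $x\in X$, writing $c=c^*(x)$,
\begin{align}
\|g(x)-v_i\|&\le\|g(x)-g(c)\|+L\|f(c)-u_i\|\notag\\
&\le\|g(x)-g(c)\|+L\|f(c)-f(x)\|+L\|f(x)-u_i\|\notag\\
&\le L\bigl(\|f(x)-u_i\|+r(x)+\tilde r(x)\bigr).\label{eq:detour}
\end{align}
The last step holds because $\|g(x)-g(c)\|$ and $\|f(x)-f(c)\|$ are $r(x)$ and
$\tilde r(x)$ in some order.

\medskip
\noindent\textbf{Paying for the detours.}
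Let $U=X\cap(S_1\cup\dots\cup S_k)$. Then $\mu(U)\le\gamma^p$. By the choice of
the weights and by~\eqref{eq:good2},
$$
\sum_{x\in U}r(x)^p\le\gamma^p\,\OPT
\qquad\text{and}\qquad
\sum_{x\in U}\tilde r(x)^p\le(2^p+1)\gamma^p\,\OPT\le(3\gamma)^p\,\OPT.
$$
Take $v_i$ as the center of $g(C_i)$. Use~\eqref{eq:typical} for $x\notin U$
and~\eqref{eq:detour} for $x\in U$. The triangle inequality in $\ell_p$ gives
$$
\bigl(\cost_p g(\calC)\bigr)^{1/p}\le
L\biggl[\Bigl(\sum_{i=1}^k\sum_{x\in C_i}\|f(x)-u_i\|^p\Bigr)^{1/p}
+4\gamma\,\OPT^{1/p}\biggr].
$$
Now take the infimum over $u_1,\dots,u_k$. By continuity, excluding the finite
set $f(Z)$ does not change this infimum. Since $\OPT\le\cost_p\calC$, we obtain
\begin{equation}\label{eq:both}
\bigl(\cost_p g(\calC)\bigr)^{1/p}\le
L\Bigl[\bigl(\cost_p f(\calC)\bigr)^{1/p}+4\gamma\,(\cost_p\calC)^{1/p}\Bigr].
\end{equation}

Write $a=(\cost_p\calC)^{1/p}$ and $b=(\cost_p\pi(\calC))^{1/p}$. For
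$(f,g)=(\id,\pi)$, inequality~\eqref{eq:both} gives
$b\le L(1+4\gamma)a\le e^{7\gamma}a$. For $(f,g)=(\pi,\id)$, it gives
$b\ge(L^{-1}-4\gamma)a\ge(1-7\gamma)a$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:general}
Let $k\ge1$, $p\ge1$ and $\eps,\delta\in(0,1)$. Put
$$
\gamma=\frac{\eps}{14p}\qquad\text{and}\qquad
\beta=\frac{\delta\,\gamma^{2p+1}}{9k^4}.
$$
If $\pi$ is a $(\gamma,\beta)$-reduction and $X\subset\bbR^m$ is finite, then
with probability at least $1-\delta$ we have
$\cost_p\pi(\calC)\approx_{1+\eps}\cost_p\calC$ for all $k$-clusterings $\calC$
of $X$.
\end{theorem}

\begin{proof}
Neither $Z$ nor $\mu$ depends on $\pi$. So~\eqref{eq:red1} gives
$\Exp\,\mu^{\otimes2}(E_\pi)\le\beta(k+1)^2\le4k^2\beta$, and by Markov's
inequality \eqref{eq:good1} fails with probability at most
$8k^4\beta/\gamma^{2p+1}=8\delta/9$.

By~\eqref{eq:red2}, the left-hand side of~\eqref{eq:good2} has expectation at most
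$\beta\,\OPT$. Hence \eqref{eq:good2} fails with probability at most
$\beta/\gamma^p\le\delta/9$. (If $\OPT=0$, both of its sides are zero.)

When both conditions hold, Theorem~\ref{thm:deterministic} applies. It gives the
claim, because $(1-7\gamma)^p\ge1-\eps/2\ge1/(1+\eps)$ and
$e^{7\gamma p}=e^{\eps/2}\le1+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma$ and $\beta$ as in Theorem~\ref{thm:general}. Then
$$
\log\frac1\beta+2p=\log\frac{9k^4}{\delta}+(2p+1)\log\frac{14p}{\eps}+2p
=O\Bigl(\log\frac k\delta+p\log\frac p\eps\Bigr).
$$
So if $K$ is large enough in terms of $c_0$, then~\eqref{eq:dim} implies
$d\ge(\log(1/\beta)+2p)/(c_0\gamma^2)$. By Lemma~\ref{lem:subgaussian},
$\pi_{m,d}$ is a $(\gamma,\beta)$-reduction, and Theorem~\ref{thm:general}
completes the proof.
\end{proof}

\section{Weighted one-point extension}\label{sec:extension}

We prove Theorem~\ref{thm:extension}. Think of each point $g(x)$ that is too far
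from $v$ as pulling on $v$ with force at most $\mu(x)$. We place $v$ where the
forces balance. Two points that both pull, and do not form a pair in $E$, turn
out to pull in correlated directions. So large forces can cancel only if $E$ is
heavy.

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
We may assume that $\mu(Z)>0$. Translate $f$ so that $u=0$, and let
$b_x=\|f(x)\|>0$. Fix a continuous function $\chi\colon[0,\infty)\to[0,1]$ that
equals $0$ on $[0,1+\gamma]$ and $1$ on $[1+2\gamma,\infty)$. For
$w\in\bbR^{d''}$, define
$$
\Phi(w)=\sum_{x\in Z}\mu(x)\int_0^{\|g(x)-w\|}\chi(s/b_x)\,ds.
$$
The term of $x$ vanishes in a neighborhood of $g(x)$, so $\Phi$ is differentiable
everywhere. Also, $\Phi(w)\to\infty$ as $\|w\|\to\infty$. Let $v$ be a minimizer
of $\Phi$, and translate $g$ so that $v=0$. Put
$$
a_x=\|g(x)\|,\qquad t_x=\mu(x)\,\chi(a_x/b_x),\qquad
T=\{x\in Z:\ a_x>(1+\gamma)b_x\}.
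$$
Then $0\le t_x\le\mu(x)$ for all $x$, while $t_x=0$ for $x\notin T$ and
$t_x=\mu(x)$ for $x\in S\subset T$. The equation $\nabla\Phi(0)=0$ reads
\begin{equation}\label{eq:balance}
\sum_{x\in T}t_x\,\frac{g(x)}{a_x}=0.
\end{equation}

For $x,y\in T$, let
$$
M_{xy}=\frac{\langle g(x),g(y)\rangle-\langle f(x),f(y)\rangle}{a_xa_y}.
$$
Since $(1+\gamma)^{-2}\le1-\gamma$ for $0<\gamma\le1/2$, we have
$b_x^2\le(1-\gamma)a_x^2$ for every $x\in T$. The Cauchy--Schwarz inequality
therefore gives $M_{xy}\ge-1-(1-\gamma)=\gamma-2$ for all $x,y\in T$. If in
addition $(x,y)\notin E$, then expanding $\|g(x)-g(y)\|^2\le\|f(x)-f(y)\|^2$
gives
$$
2a_xa_yM_{xy}\ \ge\ (a_x^2-b_x^2)+(a_y^2-b_y^2)\ \ge\ \gamma(a_x^2+a_y^2)
\ \ge\ 2\gamma\,a_xa_y,
$$
so $M_{xy}\ge\gamma$. Multiply these bounds by $t_xt_y$ and sum over all ordered
pairs in $T\times T$:
$$
\gamma\Bigl(\sum_{x\in T}t_x\Bigr)^2-2\mu^{\otimes2}(E)
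\ \le\ \sum_{x,y\in T}t_xt_yM_{xy}
\ =\ \Bigl\|\sum_{x\in T}t_x\frac{g(x)}{a_x}\Bigr\|^2
-\Bigl\|\sum_{x\in T}t_x\frac{f(x)}{a_x}\Bigr\|^2\ \le\ 0,
$$
where the last step uses~\eqref{eq:balance}. Since
$\mu(S)\le\sum_{x\in T}t_x$, the theorem follows.
\end{proof}

\appendix
\section{Sub-Gaussian JL families are reductions}

The following routine estimate is a simpler variant of \cite[Lemma~C.1]{MMR19}.

\begin{lemma}\label{lem:subgaussian}
Let $\pi_{m,d}$ be a sub-Gaussian JL family with constant $c_0$. If
$\gamma,\beta\in(0,1/2)$ and $d\ge(\log(1/\beta)+2p)/(c_0\gamma^2)$, then
$\pi_{m,d}$ is a $(\gamma,\beta)$-reduction.
\end{lemma}

\begin{proof}
By linearity, we may assume that $z=x-y$ is a unit vector. Then \eqref{eq:red1}
is~\eqref{eq:jl}. For~\eqref{eq:red2}, we use \eqref{eq:sg} together with the
bounds $(1+t)^{p-1}\le e^{pt}$ and $t^2\ge t$, which hold for $t\ge1$:
\begin{align*}
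\Exp\bigl(\|\pi z\|^p-2^p\bigr)_+
&=\int_1^\infty p(1+t)^{p-1}\Pr\bigl(\|\pi z\|>1+t\bigr)\,dt\\
&\le\int_1^\infty p\,e^{-(c_0d-p)t}\,dt
=\frac{p}{c_0d-p}\,e^{-(c_0d-p)}\le\beta.
\end{align*}
The last step holds because $c_0d-p\ge p+\log(1/\beta)$.
\end{proof}

\end{document}
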